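\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}
\title{Splitting Degenerations of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine how a Type II or Type III degeneration of polarised K3 surfaces, of any degree, can break up into nodal fibres and simpler degenerations. The possibilities correspond to the decompositions of its monodromy invariant into nef classes and smooth rational curves on the mirror K3 surface. In particular, the degeneration has a semi log canonical model that deforms to a Lefschetz fibration exactly when this invariant is a sum of smooth rational curves. We classify these deformations and count their nodal fibres. We also describe the degenerations that cannot be split, and show that they exist in all sufficiently large degrees. \end{abstract}

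\maketitle

\section{Introduction}

This paper determines the ways in which a degenerate fibre in a family of polarised K3 surfaces can break into simpler fibres when the family is deformed. The answer holds in every degree. It bears on the structure of threefolds fibred by K3 surfaces, and on the geometry of the moduli space near its boundary.

For fibred surfaces this is a classical problem. Moishezon \cite{moi} showed that the singular fibres of an elliptic surface split into nodal curves and multiples of smooth curves. Xiao and Reid \cite{reid} asked for a similar \emph{Morsification} in higher genus, and for a list of the \emph{atomic} fibres, which cannot be split; see also \cite{tak}.

Degenerations of K3 surfaces were brought into normal form by Kulikov \cite{kul} and Persson-Pinkham \cite{pp}, and their monodromy was analysed by Friedman \cite{fr} and Friedman-Scattone \cite{fs}. In degree two, Thompson \cite{th} proved that the central fibre of the relative log canonical model is a sextic in $\mathbb{P}(1,1,1,3)$ or a complete intersection of degree $(2,6)$ in $\mathbb{P}(1,1,1,2,3)$. Modular compactifications were then constructed by Laza \cite{laza} and Alexeev-Engel-Thompson \cite{aet} in degree two, and by Alexeev-Engel \cite{ae} in every degree.

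Thompson's equations can be perturbed freely, so in degree two a degenerate fibre can always be traded for a number of nodal ones. No such equations are available in high degree, and the compactifications above do not say whether this trade remains possible. We show that the question is decided by mirror symmetry. The monodromy of a degeneration is encoded by a nef class $\lambda$ on the mirror K3 surface $\check{X}$. Our main result, Theorem \ref{main}, says that the degeneration splits in exactly the same ways as $\lambda$ does. Here is an abbreviated form of it.

\begin{theorem} A Type II or Type III degeneration of polarised K3 surfaces has a semi log canonical model that deforms to a Lefschetz fibration if and only if the linear system $|\lambda|$ on $\check{X}$ contains a divisor $\sum n_iC_i$ in which every $C_i$ is a smooth rational curve.

Every such deformation determines such a divisor, every such divisor occurs, and deformations with the same divisor give deformation equivalent Lefschetz fibrations. If the limiting period is general, the number of nodal fibres is $2\sum n_i$.
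\end{theorem}

It follows from the full statement that the atomic degenerations correspond to the nef classes that are indecomposable as effective classes. In each degree they have finitely many monodromy types, and the number of these tends to infinity with the degree. Every Type III degeneration can be Morsified after a base change, but in all large degrees there are Type II degenerations for which no base change is enough.

The proof attaches a coordinate to each smooth rational curve on $\check{X}$. A positivity argument shows that the period map of a splitting lifts to these coordinates, and their orders of vanishing give the decomposition of $\lambda$. Conversely, each decomposition gives a family of semi log canonical K3 surfaces over a \emph{nonsingular} base, which takes over the role of Thompson's equations. The construction of this base adapts Looijenga's invariant theory for generalised root systems \cite{lo1} \cite{lo2}. The device of prescribing Looijenga's invariants as polynomials in one variable also appears in the work of Nekrasov-Pestun \cite{np} on quiver gauge theories.

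\section{Background Material}\label{background}

Fix a degree $2d$. Discs and polydiscs are regarded as germs, and will be shrunk without comment.

\begin{definition} An \emph{slc family} over a polydisc $S$ is a flat projective morphism $\calX \to S$ with $\omega_{\calX/S} \cong \calO_{\calX}$, whose fibres are semi log canonical surfaces and whose general fibre is a nonsingular K3 surface. It is equipped with a relatively ample line bundle, whose class on the nonsingular fibres is a multiple of a primitive class of square $2d$.

A \emph{degeneration} is a family $X^* \to \Delta^*$ of nonsingular, primitively polarised K3 surfaces of degree $2d$ over the punctured disc, whose monodromy is unipotent and nontrivial. A \emph{model} of $X^*$ is an extension of it to an slc family over $\Delta$.
\end{definition}

The relative log canonical models studied in \cite{th} are models in this sense, provided that the polarisation is ample on the general fibre and the central fibre has Type II or III. We will need the following form of the theorem of Kulikov and Persson-Pinkham. The fact that no base change is required was deduced from \cite{fs} by Hassett-Tschinkel \cite{ht}.

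\begin{theorem}\label{kulikov} A family of nonsingular polarised K3 surfaces over $\Delta^*$ with unipotent monodromy extends to a \emph{Kulikov model}: a nonsingular threefold, proper over $\Delta$, with trivial canonical bundle and reduced normal crossing central fibre. \end{theorem}

A nowhere vanishing relative $2$-form on a Kulikov model generates the canonical extension of the Hodge bundle. Its Hodge norm is bounded below and grows at most logarithmically.

Let $\Lambda$ be the orthogonal complement of the polarisation in the K3 lattice, let $\D$ be a component of its period domain, and let $\Gamma$ be the monodromy group. A \emph{root} is a lattice vector of square $-2$. We use the Torelli theorem in the following form; see \cite[Section 2]{ae}.

\begin{theorem}\label{torelli} Primitively polarised K3 surfaces of degree $2d$ with rational double points \textup{(}RDP's\textup{)} form a smooth separated stack with coarse space $\D/\Gamma$. The nonsingular surfaces form the quotient stack by $\Gamma$ of the set of periods orthogonal to no root. The Kuranishi space at a period $z$ is the germ of $\D/W_z$, where $W_z$ is generated by the reflections in the roots of $\Lambda$ orthogonal to $z$. The Kuranishi family has nonsingular total space. \end{theorem}

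Let $\delta \in \Lambda$ be primitive and isotropic, and set $M := \delta^{\perp}/\delta$. This lattice has signature $(1,18)$. Lift $M$ to a sublattice of $\delta^\perp$, and let $\delta' \in M^{\perp}\otimes\Q$ be the isotropic vector with $(\delta,\delta') = 1$. Writing periods as
\[\omega = \delta' + z - \tfrac{1}{2}z^2\delta\]
identifies $\D$ with the set of $z \in M\otimes\C$ for which $y := \operatorname{Im} z$ lies in a component $C^+$ of the positive cone. We have $(\omega,\bar\omega) = 2y^2$. For $\mu \in M$, the translation $z \mapsto z+\mu$ is induced by an Eichler transvection $E_{\mu} \in \Gamma$. Let $W$ be the group generated by the reflections $s_\alpha$ in the roots $\alpha \in M$. Then $M \rtimes W \subset \Gamma$ contains the reflection in every root orthogonal to $\delta$.

The lattice $M$ is the orthogonal complement of a vector in the even unimodular lattice of signature $(2,18)$. So it is the Picard lattice of a K3 surface $\check{X}$, which we call the \emph{mirror}, following \cite{dol}. Its discriminant group is cyclic, so it has a hyperbolic plane $U$ as a summand \cite{nik}. We identify the nef cone of $\check{X}$ with a closed chamber for $W$. The \emph{simple roots} are then the classes of the smooth rational curves on $\check{X}$.

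For a set $J$ of simple roots, $W_J$ denotes the group generated by their reflections and $\Phi_J = \Phi_J^+\cup-\Phi_J^+$ denotes its root system. We say that $J$ has \emph{finite type} if its Gram matrix is negative definite, and that $y$ is \emph{$J$-dominant} if $(y,\alpha) \geq 0$ for all $\alpha \in J$. The hyperplanes orthogonal to roots are locally finite in $C^+$. Every point of $C^+$, and every lattice point of its closure, has a unique $J$-dominant $W_J$-translate.

Put $T := M\otimes\C^*$ and $x := \exp(2\pi i z) \in T$. A vector $v \in M$ defines a character $v(x) := e^{2\pi i(z,v)}$ and a cocharacter $c \mapsto c^v$. Thus $|v(x)| = e^{-2\pi(y,v)}$ and $s_\alpha x = \alpha(x)^{\alpha}x$.

By \cite{fr} and \cite{fs}, the monodromy of a degeneration equals $E_\lambda$, for some $\delta$ and some nonzero $\lambda \in M$ in the closure of $C^+$. The degeneration has Type III if $\lambda^2>0$, in which case $\lambda^2$ is the number of triple points in a Kulikov model. It has Type II if $\lambda^2 = 0$. Let $I \subset \Lambda$ denote $\Z\delta$ in Type III, and the primitive isotropic plane containing $\delta$ and $\lambda$ in Type II. In Type II any primitive vector of $I$ may serve as $\delta$, and we fix one. After applying an element of $W$ we may assume that $\lambda$ is nef; we call it the \emph{monodromy invariant}. The nilpotent orbit theorem gives
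\begin{equation}\label{orbit} x(t) = t^{\lambda}\xi(t), \qquad y(t) = \ell(t)\lambda + y_0(t),\end{equation}
where $\xi\colon\Delta\to T$ is holomorphic, $\ell(t)\to+\infty$, and $y_0(t)$ stays in a compact subset of $C^+$.

We close this section with two consequences of the Cauchy-Schwarz inequality. A root $r$ orthogonal to $\omega$ satisfies $(r,\delta)^2 \leq 2/y^2$. Hence
\begin{equation}\label{deep} y^2>2 \quad\Longrightarrow\quad W_z \cong \langle s_\alpha : \alpha \text{ a root of } M,\ \alpha(x) = 1\rangle.\end{equation}
Similarly, for an isotropic vector $e \in M$,
\begin{equation}\label{horo} y^2>2(y,e)^2 \quad\Longrightarrow\quad \text{every root orthogonal to } y \text{ is orthogonal to } e.\end{equation}

\section{Splittings of Degenerations of K3 Surfaces}

Let $X^*$ be a degeneration with monodromy invariant $\lambda$, and let $B := \Delta\times\Delta$ have coordinates $(t,s)$. For a family $\calX\to B$, write $X_s\to\Delta$ for the threefold obtained by fixing $s$. A fibre of $X_s$ is called \emph{nodal} if its only singularity is one ordinary double point, and $X_s$ is nonsingular there.

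\begin{definition} A \emph{splitting} of $X^*$ is an slc family $\calX\to B$ such that $X_0$ is a model of $X^*$ and, for small $s \neq 0$, each singular fibre of $X_s$ either has only RDP's or has nontrivial unipotent monodromy. Fibres of the second kind are called \emph{unipotent}. A splitting is a \emph{Morsification} if all of these singular fibres are nodal.
\end{definition}

\begin{definition} A \emph{decomposition} of $\lambda$ is an expression
\begin{equation}\label{decomp}\lambda = \mu_1+\cdots+\mu_r+\sum_{\alpha}n_\alpha\alpha,\end{equation}
where $r\geq0$, the $\mu_k\in M$ are nonzero and nef, $\alpha$ runs over the simple roots, and the $n_\alpha$ are non-negative integers, almost all zero.
\end{definition}

A decomposition with $r=0$ is the same thing as a member of $|\lambda|$ whose components are smooth rational curves. Finally, define
\[\nu := \sum_{\gamma^2=-2,\ (\gamma,\lambda)=0}\operatorname{ord}_{t=0}\big(1-\gamma(\xi(t))\big).\]
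Only finitely many terms are nonzero, and $\nu=0$ if $\xi(0)$ is general. We can now state our main result.

\begin{theorem}\label{main} Let $X^*$ be a degeneration of K3 surfaces of any degree, with monodromy invariant $\lambda$.
\begin{enumerate}
\item[(i)] Every splitting of $X^*$ determines a decomposition \eqref{decomp}, called its \emph{type}. For small $s\neq0$ the threefold $X_s$ has exactly $r$ unipotent fibres, and their monodromy invariants are $\mu_1,\ldots,\mu_r$.
\item[(ii)] Every decomposition is the type of a splitting in which the other singular fibres of $X_s$ are nodal, and their number is
\[\nu+2\sum_\alpha n_\alpha.\]
\item[(iii)] Every Morsification of type $\sum n_\alpha\alpha$ has this number of nodal fibres. If $\calX$ and $\calX'$ are Morsifications of the same type then, for small $s\neq0$, the fibrations $X_s$ and $X'_s$ are deformation equivalent through Lefschetz fibrations over a closed disc.
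\end{enumerate}
\end{theorem}

\begin{cor}\label{morscor} A Type II degeneration has a Morsification if and only if the genus one fibration defined by $\lambda$ on $\check{X}$ has a reducible fibre, that is, if and only if $I^\perp/I$ contains a root. This condition is unaffected by base change. A Type III degeneration always has a Morsification after a finite base change.
\end{cor}

We call $X^*$ \emph{atomic} if, in every splitting, $X_s$ has just one singular fibre.

\begin{cor}\label{atomcor} A degeneration is atomic if and only if $\lambda$ is not a sum of two nonzero effective classes on $\check{X}$. Furthermore:
\begin{enumerate}
\item[(a)] Every degeneration has a splitting into nodal fibres and atomic fibres.
\item[(b)] In each degree, the monodromies of the atomic degenerations form finitely many conjugacy classes in $\Gamma$.
\item[(c)] Fix $k\geq0$. In every sufficiently large degree there is an atomic degeneration with $\lambda^2=2k$.
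\end{enumerate}
\end{cor}

\begin{remark} The threefold $X_0$ is usually singular. It has canonical singularities and is crepant birational to a Kulikov model, so a Morsification is a local version of an extremal transition. The model $X_0$ is allowed to depend upon the splitting. We do not treat degenerations whose monodromy is not unipotent, nor deformations that produce such fibres with singularities worse than RDP's. \end{remark}

\subsection{Relation to Other Results}

Dolgachev \cite{dol} observed that Type II boundary components correspond to genus one fibrations on the mirror. Theorem \ref{main} gives a meaning to the individual reducible fibres. If $\lambda$ is primitive and isotropic and $\nu=0$, then each reducible fibre gives one type of Morsification, with $2h$ nodal fibres, where $h$ is the Coxeter number of the fibre. Table \ref{degtwo} lists the outcome for the four boundary components in degree two.

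\begin{table}
\caption{Morsifications of primitive Type II degenerations of degree two with $\nu=0$.}
\label{degtwo}
\begin{tabular}{|c|c|c|}
\hline
Case in \cite[Section 5]{fr} & Reducible fibres of $\check{X}$ & Numbers of nodal fibres\\
\hline
(5.2.1) & $\tilde{A}_{17}$ & $36$\\
(5.2.2) & $\tilde{E}_8$, $\tilde{E}_8$, $\tilde{A}_1$ & $60$, $60$, $4$\\
(5.2.3) & $\tilde{E}_7$, $\tilde{D}_{10}$ & $36$, $36$\\
(5.2.4) & $\tilde{D}_{16}$, $\tilde{A}_1$ & $60$, $4$\\
\hline
\end{tabular}
\end{table}

Some of these numbers are visible in the classification of \cite{th}. An $\tilde{E}_8$ singularity $f=0$ has Milnor number $10$, so a general perturbation of the family $f=t^6$ has $60$ nodal fibres. In the same way $\tilde{E}_7$ gives $9\cdot4=36$.

The criterion also resembles two theorems about isolated singularities. A cusp singularity is smoothable exactly when the dual cycle is an anticanonical divisor on a rational surface; this conjecture of Looijenga was proved in \cite{ghk} and \cite{eng}. By Altmann \cite{alt}, the components of the deformation space of an isolated Gorenstein toric threefold singularity correspond to maximal Minkowski decompositions of a lattice polygon. We use neither result.

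\section{Families and their Periods}

In this section we pass between slc families and period maps, in both directions. We then introduce the coordinates in which the period maps will be described.

Let $\calX\to B$ be a splitting, and let $\Sigma\subset B$ be the curve over which the fibres are singular. We may assume that all components of $\Sigma$ pass through $0$, and that $\Sigma-\{0\}$ is nonsingular and unramified over the $s$-disc. Continue the period map of $X^*$ to a multivalued map on $B-\Sigma$.

\begin{lemma}\label{monolem} The monodromy group of $\calX$ over $B-\Sigma$ lies in $M\rtimes W$. More precisely, the vanishing roots of an RDP fibre are orthogonal to $\delta$, and the monodromy around a unipotent fibre is $E_\mu$ for some $\mu\in M$.\end{lemma}

\begin{proof} We first show that the period map extends to a morphism from $B$ to the Baily-Borel compactification $\overline{\D/\Gamma}$. Blow up over $0$ until $\Sigma$ has normal crossing total transform, obtaining $\tilde{B}\to B$. By Borel's theorem \cite{bor} the period map extends to $\tilde{B}$.

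Let $\omega_0$ generate $\omega_{\calX/B}$, and take a general disc transverse to a component of the total transform. The family over this disc has slc fibres, so its total space and central fibre form a log canonical pair, and this remains true after base change. After a suitable base change there is also a Kulikov model. The generators of the two relative canonical bundles differ by a unit times a power of the parameter, and log canonicity of both pairs forces the exponent to be zero. So $\omega_0$ trivialises the pull-back to $\tilde{B}$ of the Hodge $\Q$-line bundle. This bundle is ample on $\overline{\D/\Gamma}$, so the exceptional curves are contracted, as required.

Let $b$ be the limiting period of $X^*$, a point of the boundary component defined by $I$. By \cite{bb}, it has a Satake neighbourhood $N$ that is invariant under the stabiliser $\Gamma_b$, is disjoint from its other $\Gamma$-translates, and meets only those boundary components whose closure contains $b$. We may assume that $B$ maps into $N/\Gamma_b$. Then our multivalued period map, and its limits along $\Sigma$, take values in $N$.

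The reflection in a vanishing root of an RDP fibre fixes a point of $N$. It therefore preserves $I$, so the root is orthogonal to $I$. The local monodromy is a product of such reflections. At a unipotent fibre the period converges to the boundary component of an isotropic lattice $I'\supset I$. If $I'=\Z\delta$, the local monodromy has the form $E_\mu$. If $I'$ is a plane, its logarithm lies in $\bigwedge^2I'$ and the same is true. These local monodromies generate the monodromy group.\end{proof}

Conversely, a family whose monodromy fixes $\delta$ can be filled in.

\begin{prop}\label{extprop} Let $Z$ be a proper analytic subset of a polydisc $S$. Let $\calX^\circ\to S-Z$ be a family of polarised K3 surfaces with RDP's, with nonsingular total space, whose singular fibres lie over a divisor that extends to $S$. Suppose that the monodromy fixes $\delta$, and is unipotent around each divisorial component of $Z$. Then $\calX^\circ$ extends to an slc family over $S$.\end{prop}

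\begin{proof} By Borel's theorem the period map is meromorphic on $S$. Pull back a projective compactification of the coarse space of the universal surface. Then $\calX^\circ$ is a finite cover of an open part of the result, and the closure of the branch locus is analytic. Extending the cover by the Grauert-Remmert theorem and resolving, we obtain a nonsingular $Y$, projective over $S$, which equals $\calX^\circ$ over $S-Z$. It carries an effective divisor $H$ that restricts to a positive multiple of the polarisation.

Normalise the relative $2$-form by $(\omega,\delta)=1$, and put $\Omega:=\omega\wedge dt_1\wedge\cdots\wedge dt_n$. Since $\sqrt{y^2}$ is concave on $C^+$, the function $-\sqrt{y^2}$ is plurisubharmonic on $S-Z$. It is negative, so it extends plurisubharmonically to $S$. Hence $y^2$ is locally bounded away from zero and lies in $L^p_{\mathrm{loc}}$ for every $p<\infty$. By H\"older's inequality,
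\begin{equation}\label{integral}\int_Y\phi\,|\Omega|^2=\mathrm{const}\int_S\phi\,y^2\ \text{ converges locally on } S \text{ if } \phi\in L^{q}_{\mathrm{loc}}(S),\ q>1.\end{equation}
Taking $\phi=1$ shows that $\Omega$ is holomorphic on $Y$. Its divisor $G$ lies over $Z$.

We claim that over each divisorial component of $Z$ there is a prime divisor of $Y$ that dominates it and is not contained in $G$. To see this, restrict to a general transverse disc, with parameter $t$. By Theorem \ref{kulikov} the restriction of $Y$ is bimeromorphic to a Kulikov model. The Hodge norm of $\omega$ is bounded below and lies in every $L^p$ on the disc, so $\omega\wedge dt$ vanishes nowhere on that model. A holomorphic $3$-form on a nonsingular threefold vanishes along every exceptional divisor over it. So the components of the Kulikov fibre appear on the restriction of $Y$, which proves the claim.

By the claim and \cite[Section III.5]{nak}, the divisor $G\sim K_Y$ is its own negative part in the $\sigma$-decomposition over $S$. (Otherwise its positive part would be a nonzero effective limit of movable divisors supported on $G$. After cutting down to a surface, this contradicts Zariski's lemma or the negativity of exceptional curves.) So, for small rational $\epsilon>0$, every component of $G$ lies in the relative stable base locus of $K_Y+\epsilon H$.

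The pair $(Y,\epsilon H)$ is klt and $K_Y+\epsilon H$ is relatively big, so it has a relative log canonical model $\calX\to S$, by \cite[Theorem 1.8]{fuj}. This model agrees with $\calX^\circ$ over $S-Z$ and contracts $G$. Therefore $\Omega$ trivialises $\omega_{\calX}$, and $\calX$ is klt, hence Cohen-Macaulay.

Now centre the coordinates $t_i$ at any point of $S$, and apply \eqref{integral} to $\phi=\prod|t_i|^{-2c}$ for all $c<1$. This shows that $(\calX,\sum\{t_i=0\})$ is log canonical. The intersection of $n$ Cartier divisors with log canonical sum has codimension $n$, by \cite[Theorem 18.22]{flips}. So the fibres are surfaces and $\calX\to S$ is flat. They are slc by adjunction; compare \cite[Theorem 4.54]{kol}.\end{proof}

\subsection{Root Coordinates}

Fix a simple root $\alpha$. We lift the action of $W$ on $T$ to $\C^*\times T$, with coordinates $(u_\alpha,x)$, by letting $s_\alpha$ multiply $u_\alpha$ by $\alpha(x)$ and letting all other simple reflections fix $u_\alpha$.

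To check that this is well defined, take a word $w=s_{\beta_k}\cdots s_{\beta_1}$ and put $\gamma_j:=s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j$. Then $wz-z=\sum(z,\gamma_j)\beta_j$, and the word multiplies $u_\alpha$ by $\kappa_w(x)$, where
\[\kappa_w:=\sum_{j:\,\beta_j=\alpha}\gamma_j.\]
A Coxeter relation involves at most two simple roots, and these are linearly independent, so for such a relation $\kappa_w=0$.

For a reduced word the $\gamma_j$ are positive roots, and the first one with $\beta_j=\alpha$ contains $\alpha$ as a summand. So, for $w\in W_J$,
\begin{equation}\label{kappa}\kappa_w=0\ \text{ if } w \text{ does not involve } s_\alpha,\qquad \kappa_w\in\alpha+\N J\ \text{ otherwise}.\end{equation}
Consequently, when $y\in C^+$, the maximum of $|u_\alpha|$ over a $W_J$-orbit is attained where $y$ is $J$-dominant. This maximum equals $|u_\alpha|e^{g(y)}$, where $g(y):=\max_w(-2\pi(\kappa_w,y))$ is convex and continuous on $C^+$. Moreover
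\begin{equation}\label{gbound}0\leq g(\ell\mu+y_0)\leq g(y_0)\quad\text{for } \mu \text{ nef and } \ell\geq0.\end{equation}

Now fix a decomposition \eqref{decomp}. Let $J$ be the finite set of simple roots with $n_\alpha>0$ or $(\lambda,\alpha)=0$. Put $K:=\{1,\ldots,r\}$ and $A:=J\sqcup K$, and rewrite the decomposition as
\[\lambda=\sum_{a\in A}n_av_a,\]
where $v_\alpha=\alpha$, $v_k=\mu_k$ and $n_k=1$. Let $A_+$ be the set of $a$ with $n_a>0$, and put $J_+:=J\cap A_+$ and $J^0:=J-J_+$. For $\alpha\in J^0$ we have $0=\sum n_a(v_a,\alpha)$, and each term is non-negative. So $J^0$ is orthogonal to every $v_a$ with $a\in A_+$.

Let $V_0\subset T$ be a small neighbourhood of $\xi(0)$. For $(u,\xi)\in(\C^*)^A\times V_0$ put $x:=\xi\prod u_a^{v_a}$, and let $\tilde{T}$ be the open set on which $y\in C^+$. The action defined above gives a properly discontinuous action of $W_J$ on $\tilde{T}$, which fixes $\xi$ and the $u_k$. Explicitly, $s_\alpha$ changes only the coordinate $u_\alpha$, by
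\begin{equation}\label{action}u_\alpha\longmapsto\alpha(\xi)\,u_\alpha^{-1}\prod_{a\neq\alpha}u_a^{(\alpha,v_a)}.\end{equation}
Set $\calP:=\tilde{T}/W_J$, and let $\Theta_a\colon\calP\to\R$ be the maximum of $|u_a|$ over the orbit. For $\alpha\in J$, let $O_\alpha\subset M$ be the set of vectors $\kappa_w$ with $w\in W_J$, and define
\[\chi_\alpha:=u_\alpha\sum_{\kappa\in O_\alpha}\kappa(x),\qquad D:=\prod_{\alpha\in J}u_\alpha^2\prod_{\gamma\in\Phi_J^+}(1-\gamma(x))^2.\]

The series $\sum_{O_\alpha}|\kappa(x)|$ and $\sum_{\Phi_J^+}|\gamma(x)|$ are dominated by a product of geometric series when $(y,\beta)>0$ for all $\beta\in J$. Their domains of convergence in $y$ are convex and $W_J$-invariant, so they converge locally uniformly on $C^+$. Now $\chi_\alpha$ is an orbit sum, and $s_\alpha$ multiplies the two products in $D$ by $\alpha(x)^2$ and $\alpha(x)^{-2}$. Thus $\chi_\alpha$ and $D$ are holomorphic functions on $\calP$.

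\begin{lemma}\label{chevalley} Let $J'$ be a connected set of simple roots, and let $W_{J'}$ act on $(\C^*)^{J'}$ by \eqref{action}, with $\xi$ as a parameter and no other coordinates.
\begin{enumerate}
\item[(i)] If $J'$ has finite type, the orbit sums identify the quotient with $\C^{J'}$.
\item[(ii)] Suppose that $J'$ is an affine diagram with null root $e=\sum m_\alpha\alpha$, and that $|e(\xi)|<1$. Then, locally in $\xi$, the quotient is identified with $\C^{J'}-\{0\}$ by invariant functions that are homogeneous of positive degree for the action $u_\alpha\mapsto c^{m_\alpha}u_\alpha$ of $\C^*$.
\end{enumerate}
In both cases the coordinates depend holomorphically on $\xi$, and are bounded where the $\Theta_\alpha$ are bounded. In case \textup{(ii)} they tend to zero with the $\Theta_\alpha$.\end{lemma}

\begin{proof} The characters $u_\alpha$ are fundamental weights, so (i) is the theorem on exponential invariants \cite[VI.3.4]{bou}. In (ii), after rescaling the $u_\alpha$, the action depends only on $q=e(\xi)$. Let $Q$ be the underlying finite root lattice. The quotient by the translations in $W_{J'}$ is the complement of the zero section in the dual of the basic ample line bundle on $(\C^*/q^{\Z})\otimes Q$. The theorem of Looijenga \cite{lo1} and Bernstein-Schwarzman \cite{bs} states that the invariants of the finite Weyl group in the section ring of this bundle form a polynomial ring on $|J'|$ homogeneous generators. The graded pieces form vector bundles as $q$ varies, so generators extend to nearby $q$. The final statements follow from homogeneity, since the quotient by $\C^*$ is compact.\end{proof}

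The simple roots orthogonal to $\lambda$ have finite type in Type III. In Type II they are the components of the reducible fibres of a genus one fibration on $\check{X}$, so they form affine diagrams whose null root is the primitive vector $e$ on the ray of $\lambda$. In that case $|e(\xi(0))|<1$, by \eqref{orbit}. So in both cases $\calP^0:=((\C^*)^{J^0}\times V_0)/W_{J^0}$ is a manifold. Let $\eta\colon\calP\to\calP^0$ be the projection, and let $\eta_0$ be the class of $(1,\xi(0))$.

\begin{definition}\label{chartdef} A \emph{chart} for the decomposition is an isomorphism $\calU\cong S-Z$, where $\calU\subset\calP$ is open, $S$ is a polydisc with centre $o$ and $Z$ is a proper analytic subset, with the following properties.
\begin{enumerate}
\item[(C1)] On $\calU$ we have $y^2>2$, and $y$ is orthogonal to no root outside $\Phi_J$.
\item[(C2)] The function $D$ extends holomorphically to $S$. The $u_k$, for $k\in K$, are among the coordinates of $S$, and the hyperplanes $\{u_k=0\}$ are the divisorial components of $Z$. Near a general point of $\{u_k=0\}$ we have $D\neq0$, and $\calU$ lifts to $\tilde{T}$ in such a way that $\xi$ and the $u_a$ with $a\neq k$ extend holomorphically and invertibly.
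\item[(C3)] A sequence in $\calP$ along which $\eta\to\eta_0$, and $\Theta_a\to0$ for all $a\in A_+$, eventually lies in $\calU$ and converges to $o$.
\end{enumerate}
\end{definition}

The period map \eqref{orbit} lifts to $\tilde{T}$ by setting $u_a=t^{n_a}$ and $\xi=\xi(t)$. By \eqref{gbound} we have $\Theta_a=O(|t|^{n_a})$ along this lift. So, by (C3), it defines a holomorphic arc $\sigma\colon\Delta\to S$ with $\sigma(0)=o$.

\begin{prop}\label{family} A chart carries an slc family whose pull-back by $\sigma$ is a model of $X^*$. Over $S-Z$ its fibres have at worst RDP's, the map to the moduli stack is a submersion, and $D$ is a reduced equation for the discriminant. Furthermore,
\[\operatorname{ord}_{t=0}D(\sigma(t))=\nu+2\sum n_\alpha.\]\end{prop}

\begin{proof} Let $p\in\tilde{T}$ lie over $\calU$, with $y$ chosen $J$-dominant. Its stabiliser lies in the finite group generated by the reflections in those $\alpha\in J$ with $(y,\alpha)=0$. By Lemma \ref{chevalley}(i), with the other coordinates absorbed into $\xi$, the quotient by this group is nonsingular. So the stabiliser is generated by reflections. The fixed locus of $s_\gamma$ in $\tilde{T}$ is $\{\gamma(x)=1\}$, so by (C1) and \eqref{deep} the stabiliser is $W_z$. It acts trivially on the fibre through $p$ of the submersion $x\colon\tilde{T}\to T$. We therefore obtain a submersion from a neighbourhood in $\calU$ to the Kuranishi space $\D/W_z$. Up to a unit, $D$ is the pull-back of the discriminant of $W_z$.

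By Theorem \ref{torelli}, the pulled back Kuranishi families glue over $\{D\neq0\}$, and by separatedness they glue everywhere. The resulting family over $S-Z$ has monodromy in $M\rtimes W$. By (C2), the monodromy around $\{u_k=0\}$ is $E_{\mu_k}$. So Proposition \ref{extprop} applies. Finally, along $\sigma$, the product of the factors $1-\gamma(x)$ with $(\gamma,\lambda)>0$ tends to $1$. The remaining factors of $D$ give the stated order.\end{proof}

In the next two sections we show that charts exist.

\section{Type II Fibres}

\begin{theorem}\label{type2} If $\lambda^2=0$, every decomposition of $\lambda$ has a chart.\end{theorem}

\begin{proof} Let $e$ be the primitive vector on the ray of $\lambda$. Since $\lambda$ is nef and $\lambda^2=0$, all of the $v_a$ are orthogonal to $e$. So each $\mu_k$ is a positive multiple of $e$, and $J$ is a union of mutually orthogonal affine diagrams $J_i$. The part of the decomposition supported on $J_i$ is orthogonal to $J_i$, so it is $k_i$ times the null root, for some $k_i\geq0$.

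By Lemma \ref{chevalley}(ii), $\calP$ is the open subset $\{y\in C^+\}$ of
\[\prod_i(\C^{J_i}-\{0\})\times(\C^*)^K\times V_0.\]
Let $o\in\prod\C^{J_i}\times\C^K\times V_0$ be the point that is zero in $\C^K$ and in the factors with $k_i>0$, and is $\eta_0$ in the remaining factors. Let $S$ be a small polydisc around $o$. Let $Z$ be the locus where some $u_k$ vanishes, or where the projection to some $\C^{J_i}$ is zero. The latter loci have codimension $|J_i|\geq2$.

Scaling a factor $\C^{J_i}$, or a coordinate $u_k$, changes $y$ by a multiple of $e$. So each point of $S-Z$ has a representative with $y=\ell e+y_0$, where $y_0$ lies in a fixed compact subset of $C^+$ and $\ell\to\infty$ as the point tends to $o$. Thus $S-Z\subset\calP$ when $S$ is small, and (C1) follows from \eqref{horo}. The function $D$ is independent of the $u_k$ and homogeneous of positive degree in each $\C^{J_i}$, so it is bounded. Together with the product structure, this gives (C2). Property (C3) follows from the last statement of Lemma \ref{chevalley}.\end{proof}

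\section{Type III Fibres}

When $\lambda^2>0$ the diagram $J$ may be indefinite, and we use the orbit sums themselves as coordinates. The next theorem is a local version of Looijenga's result \cite{lo2}, extended to allow the nef summands $\mu_k$. We give a direct proof.

\begin{theorem}\label{type3} If $\lambda^2>0$, every decomposition of $\lambda$ has a chart.\end{theorem}

Let $V\subset\calP^0$ be a relatively compact polydisc around $\eta_0$. In this section we only consider points of $\calP$ with $\eta\in\overline{V}$, and we represent them by points at which $y$ is $J$-dominant. Then $\Theta_a=|u_a|$. Writing $\ell_a:=-\log|u_a|$, we have
\[2\pi y=\sum_{a\in A_+}\ell_av_a+O(1).\]
Put $m:=\min_{a\in A_+}\ell_a/n_a$. For $a\in A_+$, let $c_a$ denote $\chi_a$ if $a\in J_+$, and $u_a$ if $a\in K$.

\begin{lemma}\label{estimates} There is a constant $C$ such that the following hold when $m$ is sufficiently large.
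\begin{enumerate}
\item[(i)] We have $(y,\beta)>0$ for all simple roots $\beta\notin J$. Moreover $(2\pi y,\lambda)\geq m\lambda^2/2$ and $(2\pi y)^2\geq m^2\lambda^2/4$.
\item[(ii)] For any fixed $b$, the set $\{\alpha\in J:(y,\alpha)\leq b\}$ has finite type. Here the bound on $m$ depends upon $b$.
\item[(iii)] We have $|D|\leq C$, and $|\chi_\alpha-u_\alpha|\leq C|u_\alpha||\alpha(x)|$ for all $\alpha\in J$.
\end{enumerate}\end{lemma}

\begin{proof} Write $2\pi y=y_1+y_2$, where $y_1=m\lambda+O(1)$ and $y_2$ is a non-negative combination of the $v_a$. A simple root $\beta\notin J$ has $(\lambda,\beta)>0$ and $(y_2,\beta)\geq0$. By local finiteness, $(y_1,\beta)>0$ for all such $\beta$ once $m$ is large. In particular $y$ is nef. As $y_1-m\lambda/2\in C^+$, every nef class $e$ satisfies
\begin{equation}\label{nefbound}(2\pi y,e)\geq\tfrac{m}{2}(\lambda,e).\end{equation}
Taking $e=\lambda$, and then $e=y$, proves (i).

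If a subset of $J$ does not have finite type, then some nonzero combination $e$ of its elements, with non-negative integer coefficients, has $e^2\geq0$. Fix one such $e$ for each such subset, and let $e_0$ be its nef $W$-translate. Then $(y,e)\geq(y,e_0)$, which tends to infinity with $m$ by \eqref{nefbound}. This proves (ii).

For each $J'\subset J$ of finite type, fix $y_{J'}\in C^+$ that is orthogonal to $J'$ and has $(y_{J'},\alpha)\leq1$ for all $\alpha\in J$. Given $y$, take $J'=\{\alpha\in J:(y,\alpha)\leq1\}$. Then $(\kappa,y)\geq(\kappa,y_{J'})$ for all $\kappa\in\N J$. By \eqref{kappa}, the series
\[\sum_{\kappa\in O_\alpha-\{0\}}|(\kappa-\alpha)(x)|\qquad\text{and}\qquad\sum_{\gamma\in\Phi_J^+}|\gamma(x)|\]
are therefore bounded by their values at one of the finitely many points $y_{J'}$. This gives (iii).\end{proof}

\begin{proof}[Proof of Theorem \ref{type3}] Fix $R$ large, and then $\epsilon$ small. Put
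\[S:=\{|c_a|<\epsilon\text{ for }a\in A_+\}\times V.\]
Let $Z\subset S$ be the set where some $c_k$ with $k\in K$ vanishes, or where $\{\alpha\in J_+:c_\alpha=0\}$ does not have finite type. Let $\calU$ be the set of points of $\calP$ with $m>R$ that are sent into $S$ by $c:=((c_a),\eta)$. If $\chi_\alpha=0$ then $|\alpha(x)|\geq1/C$, by Lemma \ref{estimates}(iii). So $c(\calU)\subset S-Z$, by Lemma \ref{estimates}(ii). We show in three steps that $c\colon\calU\to S-Z$ is an isomorphism.

\emph{Step 1. If $m\geq R$ and all $c_a\to0$ along a sequence, then $m\to\infty$.} Join $a,b\in A_+$ by an edge if $(v_a,v_b)>0$. The resulting graph is connected. Indeed, otherwise $\lambda$ would be a sum of two orthogonal nonzero nef classes, and this would force $\lambda^2=0$.

Pass to a subsequence on which every $|u_a|$ converges, and suppose that the set $A'$ of $a\in A_+$ with nonzero limit is not empty. For $a\in A'$ we have $c_a/u_a\to0$. So $a\in J_+$, and eventually $|a(x)|\geq1/(2C)$. But
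\[a(x)=a(\xi)\,u_a^{-2}\prod_{b\in A_+-\{a\}}u_b^{(a,v_b)}\]
and $|u_b|\leq1$, so all neighbours of $a$ lie in $A'$. Hence $A'=A_+$, and $|\lambda(x)|\geq(2C)^{-\sum n_a}$. This contradicts Lemma \ref{estimates}(i) if $R$ is large.

In particular, we may choose $\epsilon$ so that $m>R+1$ on $\calU$.

\emph{Step 2. The map $c$ is finite.} Take a sequence in $\calU$ whose image converges in $S-Z$. Pass to a subsequence on which each $\ell_a$ is bounded or tends to infinity, and let $A'$ be the set of $a$ of the second kind. As $|c_a|\leq(1+C)|u_a|$, the limit has $c_a=0$ for $a\in A'$. So $A'$ is a subset of $J_+$ of finite type. With $\zeta:=\sum_{\alpha\in A'}\ell_\alpha\alpha$, dominance gives
\[0\leq(2\pi y,\zeta)=\zeta^2+O\Big(\sum_{A'}\ell_\alpha\Big).\]
Negative definiteness now forces $A'=\emptyset$. So a subsequence converges in $(\C^*)^A\times V_0$. By Lemma \ref{estimates}(i) and Step 1, its limit lies over $\calU$. Thus $c$ is proper.

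On a compact irreducible component of a fibre, the plurisubharmonic functions $\log\Theta_a$ are constant. So its preimage in $\tilde{T}$ lies locally in a finite union of totally real tori, and the component is a point.

\emph{Step 3. The map $c$ has degree one.} The simple roots orthogonal to $\lambda$ have finite type. So we may perturb the $n_a$, for $a\in A_+$, to positive real numbers $n_a'$ such that $\lambda':=\sum n_a'v_a$ lies in $C^+$ and has $(\lambda',\alpha)>0$ for all $\alpha\in J_+$. Fix a general $\eta\in V$, and consider preimages of the points $c_a=e^{-\rho n_a'}$ as $\rho\to\infty$. By Step 1 we have $m\to\infty$.

The numbers $d_a:=\log|u_a/c_a|=\rho n_a'-\ell_a$ are bounded below. Pass to a subsequence on which $d_a\to\infty$ for $a\in A'$, and the other $d_a$ are bounded. As in Step 1, we have $A'\subset J_+$, and $(y,\alpha)$ is bounded for $\alpha\in A'$. So $A'$ has finite type. On the other hand
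\[\zeta:=\sum_{\alpha\in A'}d_\alpha\alpha=\rho\lambda'-2\pi y+O(1)\]
eventually has $(\zeta,\alpha)>0$ for all $\alpha\in A'$. If $A'$ were not empty this would give $\zeta^2>0$, which is absurd. Hence $2\pi y=\rho\lambda'+O(1)$, and $u_a/c_a\to1$ by Lemma \ref{estimates}(iii).

So, for large $\rho$, all preimages lie near the centre of the polydisc $\{|u_ae^{\rho n_a'}-1|<1/2\}$. On this polydisc $c$ converges uniformly to the identity, in the rescaled coordinates. There is therefore exactly one preimage, and it is unramified. As $\calU$ has pure dimension and $S-Z$ is a connected manifold, $c$ is an isomorphism.

Properties (C1) and (C3), and the extension of $D$, follow from Lemma \ref{estimates}. For the rest of (C2), enlarge the polydisc of Step 3 by letting $|u_k|$ decrease to zero. Since $\mu_k$ is nef, this does not increase any $|\alpha(x)|$. So $c$ extends across $\{u_k=0\}$ and remains close to the identity, and $D\neq0$ there. This gives the required lift near one point of the hyperplane $\{u_k=0\}\subset S$. By analytic continuation, such a lift exists near every point of the hyperplane outside $\{D=0\}$ and the other components of $Z$.\end{proof}

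\section{Proof of Theorem \ref{main}}

Let $\calX\to B$ be a splitting. By Lemma \ref{monolem}, its monodromy defines a principal $W$-bundle $\hat{B}\to B-\Sigma$, and the period map gives an equivariant map $x\colon\hat{B}\to T$.

Let $f$ be an equation for $\Sigma$ near a point $b\neq0$. If the fibre over $b$ has RDP's, then $x$ is a holomorphic function of a root of $f$ and a coordinate along $\Sigma$. We then call every sheet of $\hat{B}$ near $b$ \emph{distinguished}. If the fibre is unipotent, then on each sheet $x=f^\mu x_0$, with $x_0$ holomorphic. We then call a sheet \emph{distinguished} if $\mu$ is nef.

\begin{prop}\label{lift} For each simple root $\alpha$ there is a holomorphic function $u_\alpha\colon\hat{B}\to\C^*$ such that $(u_\alpha,x)$ is equivariant, and $u_\alpha^{\pm1}$ is bounded on each distinguished sheet near each point of $\Sigma-\{0\}$. It is unique up to a unit on $B$. The maximum $\varphi_\alpha$ of $\log|u_\alpha|$ over the fibres of $\hat{B}$ extends to a plurisubharmonic function on $B$.\end{prop}

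\begin{proof} Such functions exist locally on $B-\{0\}$. This is clear away from $\Sigma$. At a unipotent fibre take $u_\alpha=1$ on one distinguished sheet. The other distinguished sheets differ from it by products of simple reflections that fix $\mu$, and these multiply $u_\alpha$ by units. At an RDP fibre the local monodromy $w$ is a product of reflections $s_\gamma$ with $\gamma(x(b))=1$. So $\kappa_{w^j}(x(b))=1$ for all $j$, and we may take $u_\alpha=\sum_j\kappa_{w^j}(x)^{-1}$, summed over the cyclic group generated by $w$. Any two local solutions differ by a unit on the base.

For a local solution, $\varphi_\alpha=\log|u_\alpha|+g(y)$ is plurisubharmonic away from $\Sigma$. It is locally bounded, by \eqref{gbound}, so it extends across $\Sigma-\{0\}$. The currents $dd^c\varphi_\alpha$ glue to a closed positive $(1,1)$-current on $B-\{0\}$. Such a current extends across a point \cite{har}, so it has a plurisubharmonic potential $\psi$ on $B$. Adjust the local solutions by units so that $\varphi_\alpha=\psi$. They then differ by constants of modulus one. As $B-\{0\}$ is simply connected, they can be glued. Uniqueness follows from Hartogs' theorem.\end{proof}

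\begin{proof}[Proof of Theorem \ref{main}(i)] On the sheet over $\{s=0\}$ given by \eqref{orbit}, the function $u_\alpha$ is holomorphic and nowhere zero on $\Delta^*$. It is bounded, since $|u_\alpha|\leq e^{\varphi_\alpha}$. So we may normalise it to be $t^{n_\alpha}$, for a well defined integer $n_\alpha\geq0$.

Choose a finite set $J'$ of simple roots such that $\hat{B}$ has a principal $W_{J'}$-subbundle containing this sheet, and containing a distinguished sheet along each component of $\Sigma$. This is possible because $\pi_1(B-\Sigma)$ is finitely generated. For $\alpha\notin J'$ we may take $u_\alpha=1$ on the subbundle, so $n_\alpha=0$.

Let $\{f_i=0\}$ be the components of $\Sigma$ with unipotent fibres, and let $\mu_i$ be their nef invariants. On the subbundle, the map
\begin{equation}\label{xi}\xi:=x\prod_{\alpha\in J'}u_\alpha^{-\alpha}\prod_if_i^{-\mu_i}\end{equation}
is $W_{J'}$-invariant. Evaluating it on distinguished sheets shows that it extends to a holomorphic map $B-\{0\}\to T$, and hence to $B$. Restricting to $s=0$, we obtain
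\[\lambda=\sum_i\operatorname{ord}_{t=0}f_i(t,0)\,\mu_i+\sum_\alpha n_\alpha\alpha.\]
The coefficient of $\mu_i$ is the number of fibres of $X_s$ over $\{f_i=0\}$. So this is the required decomposition.\end{proof}

Let $J$ be the set of simple roots attached to this decomposition, and let $y^+$ denote the nef $W$-translate of $y$. It is a continuous function on $B-\Sigma$.

\begin{lemma}\label{walls} After shrinking $B$, we have $(y^+,\alpha)>0$ for every simple root $\alpha\notin J$.\end{lemma}

\begin{proof} Fix a small circle $|t|=\tau$, and take $s$ small. Near this circle, on the sheet continuing \eqref{orbit}, $y$ lies on the same side as $\lambda$ of every root hyperplane that does not contain $\lambda$. This follows from local finiteness in Type III, and from \eqref{horo} in Type II. So $y$ is carried to $y^+$ by an element of $W_J$ that fixes $\lambda$.

Let $\alpha\notin J$. Near the circle we therefore have $(y^+,\alpha)>0$ and $\varphi_\alpha=\log|u_\alpha|$. The winding number of $u_\alpha$ around the circle is $n_\alpha=0$. So the subharmonic function $\varphi_\alpha(\cdot,s)$ has total mass zero on the disc, and is harmonic.

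Suppose that $(y^+,\alpha)=0$ at a point of this disc. Take a point of $\hat{B}$ above it where $y=y^+$, and let $\hat\Delta$ be its connected component over the disc. The harmonic function $\varphi_\alpha-\log|u_\alpha|$ is non-negative, and vanishes at this point and at its $s_\alpha$-translate. So it vanishes on $\hat\Delta$ and on $s_\alpha\hat\Delta$. Thus, throughout $\hat\Delta$, the value of $|u_\alpha|$ is maximal and $(y,\alpha)=0$.

Now write $y=wy^+$ at a point of $\hat\Delta$ over the circle. By \eqref{kappa}, maximality implies that $w$ does not involve $s_\alpha$. So $(y,\alpha)\geq(y^+,\alpha)>0$, a contradiction.\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)] By Theorems \ref{type2} and \ref{type3}, the decomposition has a chart $S$. Pull back the family of Proposition \ref{family} by
\[P(t,s):=\sigma(t)+sv,\]
where $v$ is a general vector. The map $(t,s,v)\mapsto\sigma(t)+sv$ is a submersion for $s\neq0$. So, by Sard's theorem, the pull-back of the reduced divisor $\{D\prod u_k=0\}$ is reduced. In the same way, the preimage of any given analytic subset of this divisor or of $Z$, of codimension at least two in $S$, is at most $\{0\}$.

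Thus, for small $s\neq0$, the disc $P(\cdot,s)$ meets each hyperplane $\{u_k=0\}$ once, transversely and at a general point, and does not otherwise meet $Z$. By (C2) these points give unipotent fibres with invariants $\mu_k$. The other singular fibres lie over simple zeros of $D$, so they are nodal. By Proposition \ref{family} there are $\nu+2\sum n_\alpha$ of them.

Finally, the coordinates $u_\alpha$ of $\tilde{T}$ for $\alpha\in J$, together with $u_\alpha=1$ for $\alpha\notin J$, satisfy the conditions of Proposition \ref{lift}, by (C2). So the splitting has the given type.\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)] Let $\calX$ be a Morsification, and let $S$ be a chart for its type. By Lemma \ref{walls}, the points of $\hat{B}$ at which $y$ is a $W_J$-translate of $y^+$ form a principal $W_J$-subbundle. So we may take $J'=J$ in \eqref{xi}. Then $(u,\xi)$ defines a holomorphic map $B-\{0\}\to\calP$, which equals $\sigma$ on $\{s=0\}$.

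If $n_\alpha>0$, then $\varphi_\alpha(t,0)\to-\infty$ by \eqref{gbound}. So $\varphi_\alpha(0)=-\infty$, and $\Theta_\alpha\to0$ at the origin of $B$ by upper semicontinuity. The coordinates of $\eta$ given by Lemma \ref{chevalley} extend across the origin by Hartogs' theorem, so $\eta\to\eta_0$. By (C3), our map therefore extends to a holomorphic map $P\colon B\to S$ with $P(t,0)=\sigma(t)$ and $P^{-1}(Z)=\{0\}$. By Theorem \ref{torelli}, $\calX$ is the pull-back over $B-\{0\}$ of the family on $S$. The nodal fibres of $X_s$ correspond to the zeros of $D\circ P$, which are simple. This gives their number.

Let $P'$ be the map obtained from $\calX'$. After shrinking $B$, the maps $P_\theta:=(1-\theta)P+\theta P'$ take values in $S$ for all $|\theta|<2$, and they agree on $\{s=0\}$. Fix a small closed $t$-disc, and then a small $s\neq0$. The boundaries of the discs $P_\theta(\cdot,s)$ avoid $Z\cup\{D=0\}$. So the values of $\theta$ for which the disc meets $Z$, or for which $D$ has a multiple zero on it, form an analytic set. This set contains neither $0$ nor $1$, so it is discrete. A path from $0$ to $1$ in its complement gives the required deformation.\end{proof}

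It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{morscor}] A base change of order $k$ replaces $\lambda$ by $k\lambda$. In Type II, the decompositions were described in the proof of Theorem \ref{type2}, and there is one with $r=0$ exactly when some root is orthogonal to $\lambda$.

For Type III, note that the roots span $M\otimes\Q$, because $M$ has $U$ as a summand. Let $e$ be an isotropic lattice vector in the closure of $C^+$. Choose a root $\alpha$ with $(\alpha,e)>0$, and choose $v\in M\cap e^\perp$ with $v^2<0$. The vectors
\[\alpha+j(\alpha,e)v-\big(j(\alpha,v)+\tfrac{1}{2}j^2v^2(\alpha,e)\big)e\]
are roots. They are positive for large $j$, and their rays converge to the ray of $e$. Rational isotropic rays are dense in the boundary of $C^+$, so the closure of the convex cone spanned by the simple roots contains $C^+$. As $C^+$ is open, it lies in the cone itself. So some positive multiple of $\lambda$ is a sum of simple roots.\end{proof}

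\begin{proof}[Proof of Corollary \ref{atomcor}] The class of an irreducible curve on $\check{X}$ is either nef or a simple root. So if $\lambda$ is decomposable, Theorem \ref{main}(ii) gives a splitting with at least two singular fibres.

Suppose that $\lambda$ is indecomposable. Then no simple root $\alpha$ is orthogonal to $\lambda$, since otherwise $\lambda-\alpha$ would be effective. So every splitting has type $\lambda=\mu_1$, with $J=\emptyset$. By Lemma \ref{walls}, $y$ is single valued on $B-\Sigma$ and lies on no root hyperplane. By the minimum principle, its limit at an RDP fibre would lie on no root hyperplane either. Lemma \ref{monolem} then shows that $X_s$ has no singular RDP fibres, so $X^*$ is atomic. Writing an arbitrary $\lambda$ as a sum of indecomposable classes now gives (a).

There are finitely many $\Gamma$-orbits of vectors $\delta$, and the stabiliser of $\delta$ has image of finite index in $O(M)$. By Sterk's theorem \cite{st}, there are finitely many rational polyhedral subcones of the nef cone whose translates, under the elements of this image that preserve the nef cone, contain all nef lattice points. By Gordan's lemma each of these cones contains finitely many indecomposable classes. This proves (b).

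For (c), we choose $\delta$ so that $M=U\oplus E_8^{\oplus2}\oplus\langle-2d\rangle$, with $E_8$ negative definite. Any nonzero nef $\lambda\in M$ is the invariant of a degeneration: take $\xi$ in \eqref{orbit} to be a general constant with $y\in C^+$, and apply Theorem \ref{torelli}. Put
\[N_0:=E_8^{\oplus2}\oplus\langle-2d\rangle\ \text{ if } k=0,\qquad N_0:=\langle-2k\rangle\oplus E_8^{\oplus2}\oplus\langle-2d\rangle\ \text{ if } k>0.\]

By Siegel's formula \cite{sie}, the weighted average over the genus of $N_0$ of the number of vectors of a given nonzero square is a product of local densities. The real density is a constant times $d^{-1/2}$. The density at a prime $p$ is an average of densities for $E_8^{\oplus2}$, so it is at most $(1-p^{-8})/(1-p^{-7})$. The average therefore tends to zero as $d\to\infty$. Hence, for large $d$, the genus contains a lattice $N$ whose nonzero vectors all satisfy $|v^2|>\max(2,4k^2(2k+2))$.

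The lattice $M$ is determined by its signature and discriminant form \cite{nik}. If $k=0$ this gives $M\cong U\oplus N$. The primitive isotropic vectors of $U$ are then orthogonal to no root, so they give an indecomposable nef class.

If $k>0$, then $M$ is an overlattice of $\langle2k\rangle\oplus N_0$ of index $2k$. Using the same gluing with $N$ in place of $N_0$, we find a primitive $\lambda\in M$ with $\lambda^2=2k$ and $\lambda^\perp\cong N$. We may assume that $\lambda$ is nef. Let $a$ be the class of an irreducible component of a member of $|\lambda|$, and let $a'$ be its projection to $N\otimes\Q$. As $a^2\geq-2$ and $0\leq(a,\lambda)\leq2k$, we have $|a'^2|\leq2k+2$. But $2ka'\in N$, so $a'=0$. Therefore $a=\lambda$, and $\lambda$ is indecomposable.\end{proof}

\end{document}
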